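\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}

\title{A short proof of the good zero-set theorem for primitive
narrow-sense BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zheng proved that the $q$-ary primitive narrow-sense BCH code of length
$q^m-1$ attains its designed distance $\delta$ exactly when $\F_{q^m}$
contains an $\F_q$-good zero-set with $\delta+1$ elements, and deduced
four theorems on families of such codes. We give a shorter proof of
this criterion. Writing one rational function in two ways yields both
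implications and the BCH bound at once. The same rational function
also simplifies the constructions: a single substitution replaces the
iterated construction of the two largest families. We prove the
criterion and all four theorems on families for their full parameter
ranges, using only basic facts about finite fields and polynomials.
\end{abstract}

\section{Introduction}
The codes of Hocquenghem \cite{Hocquenghem} and of Bose and
Ray-Chaudhuri \cite{Bose} come with a lower bound on their minimum
distance, called the designed distance. Deciding when this bound is
exact is an old problem \cite[Ch.~9]{MS}, and it is unsolved even for
primitive narrow-sense codes.

In what follows, $p$ is a prime, $e$ and $m$ are positive integers,
and $q=p^e$. For $2\le\delta\le q^m-1$, we write $\C_{(q,m,\delta)}$
for the narrow-sense BCH code over $\F_q$ with length $q^m-1$ and
designed distance $\delta$, and $d(\C_{(q,m,\delta)})$ for its minimum
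distance. For a finite subset $\A$ of a field, put
$P_\A(x)=\prod_{\alpha\in\A}(x-\alpha)$.

\begin{definition}[Zheng \cite{Zheng}]
Let $\F$ be a finite field containing $\F_q$. A set $\A$ with
$0\in\A\subseteq\F$ is an \emph{$\F_q$-good zero-set} if the values
$P_\A'(\alpha)$, $\alpha\in\A$, all lie in one coset $\lambda\F_q^*$
of $\F_q^*$ in $\F^*$.
\end{definition}

The main theorem of \cite{Zheng} says that
$d(\C_{(q,m,\delta)})=\delta$ is equivalent to the existence of such a
set with $\delta+1$ elements in $\F_{q^m}$. Its proof has three parts:
an interpolation lemma for sufficiency, a computation with test
polynomials for necessity, and the BCH bound, which is quoted. An
equivalent criterion was found earlier by Chen, Chen, Ding and Lao
\cite{ChenBCH}, and was extended to Goppa codes in \cite{ChenGoppa}
and to alternant codes in \cite{ChenAlt}. The proof in
\cite{ChenGoppa} solves a Vandermonde system by Lagrange interpolation
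and quotes the Goppa bound. Xie et al.\ \cite{Xie} recently recovered
Zheng's criterion from the formula in \cite{ChenAlt} for the kernel of
a Vandermonde matrix.

We work instead with the rational function
$\sum_\alpha c_\alpha/(x-\alpha)$ of a word $\mathbf c$. Its expansion
in powers of $1/x$ lists the parity checks, and its numerator takes
the values $c_\alpha P_\A'(\alpha)$. On $\delta+1$ points, the parity
checks and the condition of goodness therefore say the same thing:
the numerator is constant. This function is a classical tool. It
defines Goppa's codes \cite{Goppa} and underlies the key equation
\cite{Berlekamp} and Forney's formula \cite{Forney}. Its numerator is
also used in \cite[Sec.~3.1]{ChenGoppa} to produce Goppa polynomials.
Our contribution is the shorter route it gives to the results of
\cite{Zheng}; the minimum distances themselves are not new.

The saving is largest for the families of
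\cite[Theorems~6--9]{Zheng}. The first two are built there in three
stages. Two stages are inductions that use trace duality and the
additive form of Hilbert's Theorem~90 while tracking the dimension of
a span. The remaining stage takes $v$-th roots, with its own count of
roots and computation of derivatives. We make one substitution, after
which goodness is automatic, because the coefficients in a logarithmic
derivative are integers. The second family also depends on
\cite[Theorem~8]{ChenGoppa}, which we replace by a polynomial with
explicit roots. For the third family we write down the complement of
the required set, so strict good zero-sets and shifted inverses are
not needed. For the last theorem we keep Zheng's polynomials and prove
the two periodicities involved by one identity each.

Section~II fixes the notation, and Section~III proves the criterion.
Section~IV gives two constructions, and Section~V derives the
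families. Section~VI concludes. Two auxiliary lemmas are proved in the
appendix.

\section{Preliminaries}
Let $\xi$ generate $\F_{q^m}^*$. By definition, $\C_{(q,m,\delta)}$
consists of the coefficient vectors of the polynomials over $\F_q$ of
degree less than $q^m-1$ that vanish at $\xi,\ldots,\xi^{\delta-1}$.
We label the coefficient of $x^j$ by $\xi^j$, so that a word is a
family $(c_\alpha)_{\alpha\in\F_{q^m}^*}$. Its \emph{extension} has
the further coordinate $c_0=-\sum_{\alpha\ne0}c_\alpha$. With the
convention $0^0=1$, the extended codewords are then exactly the
families $(c_\alpha)_{\alpha\in\F_{q^m}}$ over $\F_q$ for which
\begin{equation}\label{checks}
S_0=S_1=\cdots=S_{\delta-1}=0,
\qquad\text{where }S_i=\sum_\alpha c_\alpha\alpha^i.
\end{equation}

The letter $\F$ always denotes a finite extension of $\F_q$. A nonzero
polynomial \emph{splits} over $\F$ if all its roots in an algebraic
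closure lie in $\F$; repeated roots are allowed. A good zero-set in
$\F$ clearly remains good in every finite extension of $\F$.

\section{Good zero-sets}
\begin{theorem}[{\cite[Theorem~1]{Zheng}}]\label{main}
For $2\le\delta\le q^m-1$, the equality $d(\C_{(q,m,\delta)})=\delta$
holds if and only if $\F_{q^m}$ contains an $\F_q$-good zero-set with
$\delta+1$ elements.
\end{theorem}
\begin{proof}
Let $0\in\A\subseteq\F_{q^m}$ with $|\A|=\delta+1$, and let
$(c_\alpha)$ be a family over $\F_q$ that vanishes outside $\A$.
Taking a common denominator on the one hand, and expanding formal
geometric series on the other, we get
\[
\frac{G(x)}{P_\A(x)}
=\sum_{\alpha\in\A}\frac{c_\alpha}{x-\alpha}
=\sum_{i\ge0}\frac{S_i}{x^{i+1}},
\qquad\text{where }
G(x)=\sum_{\alpha\in\A}c_\alpha
\prod_{\beta\in\A\setminus\{\alpha\}}(x-\beta).
\]
If $G\ne0$, the leading term of the series has exponent
$\deg G-\delta-1$. Moreover, $G$ has degree less than $|\A|$, and
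$G(\alpha)=c_\alpha P_\A'(\alpha)$ on $\A$. Hence
\begin{equation}\label{chain}
S_0=\cdots=S_{\delta-1}=0
\iff G\text{ is constant}
\iff c_\alpha P_\A'(\alpha)\text{ is constant on }\A.
\end{equation}
By \eqref{checks}, the nonzero extended codewords supported in $\A$
are thus the families $(\lambda/P_\A'(\alpha))_{\alpha\in\A}$,
$\lambda\ne0$, whose entries lie in $\F_q$. One exists exactly when
$\A$ is good, and deleting its coordinate $c_0$ leaves weight
$\delta$. Every codeword of weight at most $\delta$ has its extension
supported in some such $\A$. So no nonzero codeword has weight less
than $\delta$, and weight $\delta$ occurs exactly when some $\A$ is
good.
\end{proof}

For the constructions, we restate the second equivalence in
\eqref{chain}. Put
\[
\R(\F)=\Bigl\{\sum_{\alpha\in\F}\frac{c_\alpha}{x-\alpha}:
c_\alpha\in\F_q\Bigr\}.
\]

\begin{corollary}\label{rational}
If $\A\subseteq\F$ is an $\F_q$-good zero-set, then
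$\lambda/P_\A\in\R(\F)$ for some $\lambda\in\F^*$. Conversely, let
$P\in\F[x]$ be nonzero with $P(0)=0$. If $\lambda/P\in\R(\F)$ for some
$\lambda\in\F^*$, then the roots of $P$ form an $\F_q$-good zero-set
in $\F$ with $\deg P$ elements.
\end{corollary}
\begin{proof}
As above, for any nonempty $\A\subseteq\F$, the identity
$\lambda/P_\A=\sum_{\alpha\in\A}c_\alpha/(x-\alpha)$ holds exactly
when $c_\alpha P_\A'(\alpha)=\lambda$ on $\A$. This gives the first
claim. If $\lambda/P=\sum_{\alpha\in\F}c_\alpha/(x-\alpha)$, then
comparing poles shows that $P$ is a constant multiple of $P_\A$ for
$\A=\{\alpha:c_\alpha\ne0\}$. The same equivalence now gives the
second claim.
\end{proof}

\section{Constructions of \texorpdfstring{$\F_q$}{Fq}-good zero-sets}
Both constructions use logarithmic derivatives. If $U\in\F[x]$ splits
over $\F$, and $n_\alpha$ is the multiplicity of $\alpha$ as a root of
$U$, then
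\begin{equation}\label{log}
\frac{U'}{U}=\sum_{\alpha\in\F}\frac{n_\alpha}{x-\alpha}\in\R(\F).
\end{equation}

\subsection{Construction by one substitution}
The next lemma is a classical fact about linearized polynomials; see
\cite[Ch.~11]{Berlekamp}. The appendix proves it by counting. The use
of such polynomials to enlarge minimum-weight words is also old; see
\cite{KasamiLin} and the up-conversion theorem in
\cite[Sec.~III]{BST}. The idea of combining them with a power map is
taken from \cite{Zheng}.

\begin{lemma}\label{linear}
Let $V$ be an $\F_p$-subspace of $\F$ of codimension $u$. There is a
polynomial $L=\sum_{i=0}^u a_ix^{p^i}\in\F[x]$ with $a_0a_u\ne0$ such
that $L-\alpha$ splits over $\F$ for every $\alpha\in V$.
\end{lemma}

\begin{theorem}\label{lift}
Let $s,h,v$ be positive integers with $s\mid h\mid m$ and
$v\mid\frac{q^h-1}{q^s-1}$. Let $\A\subseteq\F_{q^s}$ be an
$\F_q$-good zero-set whose $\F_p$-span has dimension at most $r$. For
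all integers $u,b$ with $0\le u\le es-r$ and $0\le b\le e(m-h)$, the
field $\F_{q^m}$ contains an $\F_q$-good zero-set of cardinality
\[
\bigl(1+v(|\A|p^u-1)\bigr)p^b.
\]
\end{theorem}
\begin{proof}
The set $\A$ lies in an $\F_p$-subspace of codimension $u$ in
$\F_{q^s}$, and $\F_{q^h}$ lies in one of codimension $b$ in
$\F_{q^m}$. Let $L$ and $M$ be the respective polynomials from
Lemma~\ref{linear}, and put $\varphi=L(M^v)$.

Suppose that $z$ lies in an algebraic closure and $\varphi(z)\in\A$.
Then $M(z)^v\in\F_{q^s}$ by the choice of $L$. Since $v(q^s-1)$
divides $q^h-1$, we get $M(z)\in\F_{q^h}$, and so $z\in\F_{q^m}$ by
the choice of $M$. Thus $\varphi-\alpha$ splits over $\F_{q^m}$ for
every $\alpha\in\A$.

By Corollary~\ref{rational}, we can write
$\lambda/P_\A=\sum_{\alpha\in\A}c_\alpha/(x-\alpha)$ with
$\lambda\ne0$ and $c_\alpha\in\F_q$. Substitute $\varphi$ for $x$ and
multiply by $\varphi'$. By \eqref{log},
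\begin{equation}\label{pull}
\frac{\lambda\varphi'}{P_\A(\varphi)}
=\sum_{\alpha\in\A}c_\alpha\frac{(\varphi-\alpha)'}{\varphi-\alpha}
\in\R(\F_{q^m}).
\end{equation}
The derivatives $L'$ and $M'$ are nonzero constants, and $p\nmid v$
because $v\mid q^h-1$. Hence $\varphi'=\kappa M^{v-1}$ for a constant
$\kappa\ne0$. Since $0\in\A$, we have $P_\A(L(x))=xT(x)$ for a
polynomial $T$ of degree $|\A|p^u-1$. The left side of \eqref{pull}
therefore equals
\[
\frac{\lambda\kappa}{M\cdot T(M^v)}.
\]
This denominator vanishes at $0$ and has degree $(1+v\deg T)p^b$, so
Corollary~\ref{rational} applies.
\end{proof}

\subsection{Construction from a split polynomial}
The following is the case of \cite[Theorem~5]{Zheng} that we need.

\begin{theorem}\label{special}
Let $U=\beta+xW$, where $\beta\in\F^*$, $W\in\F[x]$ and $W'=0$. If $U$
splits over $\F$, then $\F$ contains an $\F_q$-good zero-set with
$\deg U+1$ elements.
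\end{theorem}
\begin{proof}
Since $U'=W$, we have $\beta/(xU)=1/x-U'/U$. Apply \eqref{log} and
Corollary~\ref{rational}.
\end{proof}

\section{Families of BCH codes attaining their designed distances}
By Theorem~\ref{main}, it suffices in each case to find an $\F_q$-good
zero-set with $\delta+1$ elements in $\F_{q^m}$. Its existence also
shows that $\delta\le q^m-1$. All parameters in the statements are
integers.

\subsection{Designed distances of the form
\texorpdfstring{$\bigl(1+v(tp^u-1)\bigr)p^b-1$}{ }}
\begin{theorem}[{\cite[Theorem~6]{Zheng}}]
Let $s,h,v\ge1$ satisfy $s\mid h\mid m$ and
$v\mid\frac{q^h-1}{q^s-1}$. Let $1\le t\le q$,
$0\le u\le es-\lceil\log_pt\rceil$ and $0\le b\le e(m-h)$. If
$\delta=\bigl(1+v(tp^u-1)\bigr)p^b-1\ge2$, then
$d(\C_{(q,m,\delta)})=\delta$.
\end{theorem}
\begin{proof}
Let $\A$ consist of $t$ elements, including $0$, of an
$\F_p$-subspace of $\F_q$ of dimension $r=\lceil\log_pt\rceil$. Every
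$P_\A'(\alpha)$ with $\alpha\in\A$ lies in $\F_q^*$, so $\A$ is good.
Apply Theorem~\ref{lift}.
\end{proof}

\subsection{Designed distances of the form
\texorpdfstring{$\bigl(1+v((q^t+2)p^u-1)\bigr)p^b-1$}{ }}
Here we start from a polynomial of the well-studied shape
$x^{Q+1}+a_1x+a_0$ \cite{Bluher}, whose roots we can list.

\begin{theorem}[{\cite[Theorem~7]{Zheng}}]
Let $t,l,s,h,v\ge1$ satisfy $t\mid l\mid s\mid h\mid m$, $t<l$ and
$v\mid\frac{q^h-1}{q^s-1}$. Let $0\le u\le e(s-l)$ and
$0\le b\le e(m-h)$. If $\delta=\bigl(1+v((q^t+2)p^u-1)\bigr)p^b-1$,
then $d(\C_{(q,m,\delta)})=\delta$.
\end{theorem}
\begin{proof}
Put $Q=q^t$, choose $\theta\in\F_{q^l}\setminus\F_Q$, and let
$\eta=\theta^Q-\theta\ne0$. Consider
\[
U=\eta^{Q-1}+x\bigl((x-1)^Q-\eta^{Q-1}\bigr)
 =(x-1)\bigl(x(x-1)^{Q-1}-\eta^{Q-1}\bigr).
\]
For $\gamma\in\F_Q$, put
\[
z_\gamma=(\theta+\gamma)^{Q-1}=1+\frac{\eta}{\theta+\gamma}.
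\]
These $Q$ elements are distinct, differ from $1$, and satisfy
$z_\gamma(z_\gamma-1)^{Q-1}=\eta^{Q-1}$. So $U$, which has degree
$Q+1$, splits over $\F_{q^l}$. Theorem~\ref{special} gives a good
zero-set with $Q+2$ elements in $\F_{q^l}$. Apply Theorem~\ref{lift}
with $r=el$.
\end{proof}

\subsection{Designed distances of the form
\texorpdfstring{$k\frac{p^a-1}{p^g-1}+1$}{ }}
In the next proof we pass from an $\F_q$-valued polynomial to the
complement of its set of roots. Zheng uses this step for a different
family in \cite[Sec.~2.3]{ZhengBose}.

\begin{theorem}[{\cite[Theorem~8]{Zheng}}]
Let $a\ge1$ divide $em$, let $g=\gcd(a,e)$, and let $1\le k\le p^g-2$.
If $\delta=k\frac{p^a-1}{p^g-1}+1$, then
$d(\C_{(q,m,\delta)})=\delta$.
\end{theorem}
\begin{proof}
Put $v=(p^a-1)/(p^g-1)$. The norm $z\mapsto z^v$ maps $\F_{p^a}$ to
$\F_{p^g}\subseteq\F_q$ and takes each value in $\F_{p^g}^*$ exactly
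$v$ times. Choose $\Gamma\subseteq\F_{p^g}^*$ with $1\in\Gamma$ and
$|\Gamma|=p^g-1-k$, and let
\[
f=\prod_{\gamma\in\Gamma}\bigl((x+1)^v-\gamma x^v\bigr).
\]
Then $f(\F_{p^a})\subseteq\F_q$ and $f(0)=1$. Since $1\in\Gamma$, we
have $\deg f\le|\Gamma|v-1$. On the other hand, $f$ vanishes at the
$|\Gamma|v-1$ distinct points $1/(z-1)$ with
$z\in\F_{p^a}\setminus\{1\}$ and $z^v\in\Gamma$. Let $\A$ be the
complement of these points in $\F_{p^a}\subseteq\F_{q^m}$. Then
\[
0\in\A,\qquad |\A|=p^a-|\Gamma|v+1=\delta+1,\qquad
fP_\A=\lambda(x-x^{p^a})
\]
for some $\lambda\in\F_{p^a}^*$. Differentiating gives
$f(\alpha)P_\A'(\alpha)=\lambda$ on $\A$, so $\A$ is good.
\end{proof}

\subsection{Designed distances of the form
\texorpdfstring{$q^{2r}+1$ and $q^{3r}+1$}{ }}
The polynomials in this subsection and their reduction to recurrences
come from \cite{Zheng}. The first recurrence below is Lyness's
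\cite{Lyness}, and the second is usually named after Todd. The lemma
is proved in the appendix.

\begin{lemma}\label{period}
Let $j\in\{2,3\}$, and let $y_0,y_1,\ldots$ be nonzero elements of a
field such that $y_iy_{i+j}=1+y_{i+1}+\cdots+y_{i+j-1}$ for all
$i\ge0$. Then $y_5=y_0$ if $j=2$, and $y_8=y_0$ if $j=3$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~9]{Zheng}}]
Let $r\ge1$, and let $(j,N)$ be $(2,5)$ or $(3,8)$. If $Nr\mid m$ and
$\delta=q^{jr}+1$, then $d(\C_{(q,m,\delta)})=\delta$.
\end{theorem}
\begin{proof}
Put $Q=q^r$ and
\[
U=-1+x\Bigl(x^{Q^j}+\sum_{i=1}^{j-1}x^{Q^j-Q^i}\Bigr).
\]
This polynomial has degree $\delta$ and the form required in
Theorem~\ref{special}, so it is enough to show that it splits over
$\F_{q^m}$. Let $z$ be a root, necessarily nonzero, and put
$y_i=z^{-Q^i}$. Dividing $U(z)=0$ by $z^{Q^j+1}$ gives
$y_0y_j=1+y_1+\cdots+y_{j-1}$. Raising this to the powers $Q^i$ gives
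the recurrence of Lemma~\ref{period}. Hence $y_N=y_0$, that is,
$z\in\F_{Q^N}\subseteq\F_{q^m}$.
\end{proof}

\section{Conclusion}
The words of weight $\delta$ in $\C_{(q,m,\delta)}$ are the partial
fraction expansions of the functions $\lambda/P_\A$, with $0\in\A$ and
$|\A|=\delta+1$, whose coefficients lie in $\F_q^*$. One comparison of
degrees proves this, and with it the good zero-set criterion and the
BCH bound. In this form the criterion combines directly with
logarithmic derivatives, and the families of \cite{Zheng} follow from
one substitution and a few explicit polynomials.

\appendix
\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{linear}]
There are $|\F|^{u+1}$ polynomials $\sum_{i=0}^ua_ix^{p^i}$ over $\F$,
but only $|\F|^u$ maps $\F\to\F/V$ that are $\F_p$-linear. So two of
the polynomials induce the same map, and their difference $L\ne0$
satisfies $L(\F)\subseteq V$. The $p^u|V|$ elements of $\F$ thus fall
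into $|V|$ fibres, each of size at most $\deg L\le p^u$. It follows
that $\deg L=p^u$ and that $L-\alpha$ has $p^u$ distinct roots in $\F$
for each $\alpha\in V$. In particular, $0$ is a simple root of $L$, so
$a_0\ne0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Lemma~\ref{period}]
Each equality in the two displays uses the recurrence once. For $j=2$,
\[
y_2y_3y_5=y_2(1+y_4)=1+y_2+y_3=(1+y_1)y_3=y_0y_2y_3,
\]
so $y_5=y_0$. For $j=3$,
\[
y_2y_3y_6=y_2(1+y_4+y_5)=1+y_2+y_3+y_4+y_2y_4
=(1+y_1+y_2)y_4=y_0y_3y_4,
\]
so $y_2y_6=y_0y_4$. Shifting the indices by two gives
$y_4y_8=y_2y_6$, and therefore $y_8=y_0$.
\end{proof}

\end{document}
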